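# A short proof that subsequential limits of Liouville first passage percolation are weak LQG metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubédat, Falconet, Gwynne, Pfeffer and Sun proved that Liouville first passage percolation (LFPP) converges in probability, along subsequences, to a weak Liouville quantum gravity (LQG) metric. Their proof combines the tightness results of Ding, Dubédat, Dunlap and Falconet with the Gwynne–Miller theory of local metrics. We give a proof that does not use local metrics. A deterministic inequality and the Gaussian Poincaré inequality show directly that LFPP is relatively compact in probability. The axioms then follow from an explicit formula for the limit.

## 1. Introduction

### The theorem

Fix $\gamma\in(0,2)$ and put $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the LQG dimension exponent. Let $p_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$. For a continuous function $g$ on $A\subset\mathbb C$, put
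$$L_g(x,y;A)=\inf_P\int_0^1e^{\xi g(P(t))}|P'(t)|\,dt,\qquad L_g=L_g(\cdot,\cdot;\mathbb C),$$
where $P$ ranges over piecewise $C^1$ paths from $x$ to $y$ in $A$.

Throughout, $h$ is a whole-plane Gaussian free field (GFF) with circle averages $h_r(z)$, normalized by $h_1(0)=0$. A *GFF plus a continuous function* is a field $\mathsf h=h+f$, where $f$ is a random continuous function coupled with $h$ in any way. Other normalizations of the GFF correspond to constant $f$.

For bounded $f$, the *LFPP metric* is $D^\varepsilon_{\mathsf h}=L_{\mathsf h*p_{\varepsilon^2/2}}$. Let $\mathfrak a_\varepsilon$ be the median of the $D_h^\varepsilon$-distance between the left and right sides of $[0,1]^2$, along paths in that square.

A *continuous metric* is a metric on $\mathbb C$ that induces the Euclidean topology. Convergence of metrics always means local uniform convergence on $\mathbb C\times\mathbb C$. The *internal metric* $\sigma(x,y;A)$ is the infimum of the $\sigma$-lengths of paths from $x$ to $y$ in $A$, with $\inf\emptyset=\infty$. For open sets and closed squares this agrees with the notation for $L_g$. For continuous $f$, put
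$$(e^{\xi f}\cdot\sigma)(x,y)=\inf_P\int_0^{\operatorname{len}(P;\sigma)}e^{\xi f(P(t))}\,dt,$$
where $P$ ranges over paths from $x$ to $y$ parametrized by $\sigma$-length.

A *weak $\gamma$-LQG metric* is a measurable map $g\mapsto D_g$ from distributions on $\mathbb C$ to continuous metrics such that the following hold whenever $\mathsf h$ is a GFF plus a continuous function.

- **I. Length space.** Almost surely, $D_{\mathsf h}$ is a length metric.
- **II. Locality.** For each deterministic open $U$, the metric $D_{\mathsf h}(\cdot,\cdot;U)$ is a.s. determined by $\mathsf h|_U$.
- **III. Weyl scaling.** Almost surely, $D_{\mathsf h+f}=e^{\xi f}\cdot D_{\mathsf h}$ for every continuous $f$.
- **IV. Translation invariance.** For each $z$, a.s. $D_{\mathsf h(\cdot+z)}=D_{\mathsf h}(\cdot+z,\cdot+z)$.
- **V. Tightness across scales.** If $\mathsf h$ is a whole-plane GFF, there are constants $\mathfrak c_r>0$ such that the laws of $\mathfrak c_r^{-1}e^{-\xi\mathsf h_r(0)}D_{\mathsf h}(r\cdot,r\cdot)$, $r>0$, are tight, and every law in their closure is carried by continuous metrics. Moreover, for some $\Lambda>1$,
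$$\Lambda^{-1}\delta^\Lambda\le\mathfrak c_{\delta r}/\mathfrak c_r\le\Lambda\delta^{-\Lambda}\qquad(r>0,\ 0<\delta<1).$$

**Theorem** ([DFGPS, Theorem 1.2]). *For every sequence of $\varepsilon$'s tending to zero, there are a subsequence $(\varepsilon_n)$ and a weak $\gamma$-LQG metric $D$ with the following property. Whenever $\mathsf h$ is a GFF plus a bounded continuous function, $\mathfrak a_{\varepsilon_n}^{-1}D^{\varepsilon_n}_{\mathsf h}\to D_{\mathsf h}$ in probability.*

Along the subsequence that we construct, the convergence is almost sure.

### Previous work

The starting point is the tightness in law proved in [DDDF]. A limit in law need not be a function of the field, and ruling out such extra randomness is the main difficulty in the theorem.

The proof in [DFGPS, Section 2] takes a joint limit in law of the field, the metric, and the internal metrics on all dyadic domains. It uses the Markov property of the GFF to prove a conditional independence property of this limit. It then invokes [GM1, Corollary 1.8], which combines the two main theorems of that paper. The first is a bi-Lipschitz comparison of local metrics, proved using near-independence across concentric annuli. The second upgrades bi-Lipschitz equivalence of conditionally independent copies to equality.

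This is the simplest earlier proof that I know of. Pfeffer's extension to larger $\xi$ [Pf] also goes through local metrics. Uniqueness of the limit [GM2] and almost sure convergence as $\varepsilon\to0$ [Dev] are stronger results, but their proofs depend on the theorem above.

### What is new

The theorem is known; the contribution is the proof. Its main point is Lemma 1. On the set of fields whose metric satisfies a Hölder bound, the logarithm of a distance is Lipschitz for the seminorm $\sup_\mu|\int g\,d\mu|$, where $\mu$ ranges over a class of Frostman measures. Averages of the GFF against these measures form a totally bounded subset of $L^2$. Hence each distance is close to a Lipschitz function of finitely many Gaussian variables, uniformly in $\varepsilon$.

This gives subsequential limits in probability directly, and such limits are automatically functions of $h$. The proof uses no Markov property, conditional independence, independence across annuli, or bi-Lipschitz comparison of limits. It uses no result from [DFGPS], [GM1] or [GM2].

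Several ingredients are borrowed. The Gaussian compactness argument is an elementary relative of the criterion of Da Prato, Malliavin and Nualart [DMN], and the Lipschitz extension is McShane's [McS]. From [DFGPS] we take three ideas: truncating the heat kernel, the scaling argument for (6), and the form of $\mathfrak c_r$. Versions of Lemma 5(b) appear in [DF, Section 7] and [DFGPS]. We prove each of these in the form needed.

### Inputs

Apart from textbook facts we use one result, taken from the same paper on which [DFGPS] builds. Let $W$ be a space-time white noise, and let
$$\phi_\varepsilon(x)=\sqrt\pi\int_{\varepsilon^2}^1\int_{\mathbb C}p_{t/2}(x-y)\,W(dy,dt).$$
Given exponents $\alpha,\beta>0$, let $H(\sigma,A)$ be the least $H\in[1,\infty]$ such that
$$H^{-1}|x-y|^\alpha\le\sigma(x,y)\le H|x-y|^\beta\qquad(x,y\in A).$$

**Theorem A** ([DDDF], property 4 following Theorem 1; see Section 5.4 there). *There are $\alpha,\beta>0$ and constants $\lambda_\varepsilon>0$ such that the random variables*
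$$H\big(\lambda_\varepsilon^{-1}L_{\phi_\varepsilon}(\cdot,\cdot;[0,1]^2),\,[0,1]^2\big),\qquad 0<\varepsilon<1,$$
*are tight.*

This is the Hölder form of the tightness theorem of [DDDF]. It concerns only the law of each metric separately. We fix such $\alpha$ and $\beta$; their values do not matter.

We also use two standard facts about the GFF. First, $h$ is a centered Gaussian tempered distribution, and for Schwartz functions $\varphi$ with $\int\varphi=0$,
$$\operatorname{Var}(h,\varphi)=\frac1{2\pi}\int\frac{|\hat\varphi(k)|^2}{|k|^2}\,dk=\pi\int_0^\infty\!\!\iint p_t(x-y)\varphi(x)\varphi(y)\,dx\,dy\,dt.\tag{1}$$
Second, $h(r\cdot+z)-h_r(z)$ has the same law as $h$, and $h_r(0)$ is centered Gaussian with variance $|\log r|$.

Write
$$X_\varepsilon=h*p_{\varepsilon^2/2},\qquad\rho_\varepsilon=\mathfrak a_\varepsilon^{-1}L_{X_\varepsilon},\qquad S_r=[-r/2,r/2]^2.$$
Families indexed by $\varepsilon$ range over $0<\varepsilon<1$.

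## 2. Frostman measures

Fix a closed square $S$ and a constant $K>0$. In this section $\beta>0$ may be arbitrary. Let $\mathcal M$ be the set of Borel probability measures $\mu$ on $S$ such that
$$\mu(A)\le K(\operatorname{diam}A)^\beta\qquad\text{for all closed }A\subset S.$$
Define a seminorm on $C(S)$ by $\|g\|_{\mathcal M}=\sup_{\mu\in\mathcal M}|\int g\,d\mu|$. It is at most $\|g\|_\infty$.

Fix distinct $u,v\in S$. Put $\ell(g)=L_g(u,v;S)$ and
$$G=\{g\in C(S):\ L_g(x,y;S)\le K|x-y|^\beta\,\ell(g)\ \text{ for all }x,y\in S\}.$$

**Lemma 1.** *If $g\in G$ and $g'\in C(S)$, then*
$$\log\ell(g')\ge\log\ell(g)-\xi\|g'-g\|_{\mathcal M}.$$

*Proof.* Let $P:[0,1]\to S$ be any piecewise $C^1$ path from $u$ to $v$. The function $w(x)=L_g(u,x;S)/\ell(g)$ is continuous, with $w(u)=0$ and $w(v)=1$. For $s\in[0,1]$, let $\tau(s)$ be the first time at which $w\circ P$ equals $s$. Let $\nu$ be the image of Lebesgue measure on $[0,1]$ under the increasing map $\tau$, and let $\mu$ be the image of $\nu$ under $P$.

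If $P(\tau(s))\in A$, then $s\in w(A)$. Since $g\in G$, it follows that
$$\mu(A)\le\operatorname{diam}w(A)\le K(\operatorname{diam}A)^\beta.$$
Thus $\mu\in\mathcal M$. In the same way, for each closed interval $J\subset[0,1]$,
$$\nu(J)\le\operatorname{diam}w(P(J))\le\frac1{\ell(g)}\int_Je^{\xi g(P(t))}|P'(t)|\,dt.$$
Hence the measure $e^{\xi g(P(t))}|P'(t)|\,dt$ dominates $\ell(g)\,\nu$. By Jensen's inequality,
$$\int_0^1e^{\xi g'(P(t))}|P'(t)|\,dt\ \ge\ \ell(g)\int e^{\xi(g'-g)}\,d\mu\ \ge\ \ell(g)\,e^{-\xi\|g'-g\|_{\mathcal M}}.$$
Take the infimum over $P$. ∎

**Lemma 2.** *The set $\mathcal K=\{\int X_\varepsilon\,d\mu:\ \mu\in\mathcal M,\ 0<\varepsilon<1\}$ is totally bounded in $L^2(\mathbb P)$.*

*Proof.* For $\mu\in\mathcal M$,
$$\int p_t(x-y)\,\mu(dy)=\frac1{2\pi t}\int_0^\infty\mu\{y:|x-y|\le\sqrt{2ts}\}\,e^{-s}\,ds\le Ct^{\beta/2-1},$$
with $C=C(K,\beta)$. Therefore
$$I_\delta(\mu):=\pi\int_0^{\delta^2}\!\!\iint p_t(x-y)\,\mu(dx)\,\mu(dy)\,dt\le C'\delta^\beta.\tag{2}$$
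Let $\varepsilon<\delta<1$. By (1) and the inequality $(a-b)^2\le1-b^2$ for $0\le b\le a\le1$,
$$\begin{aligned}\mathbb E\Big(\int(X_\varepsilon-X_\delta)\,d\mu\Big)^2&=\frac1{2\pi}\int\frac{|\hat\mu(k)|^2}{|k|^2}\big(e^{-\varepsilon^2|k|^2/4}-e^{-\delta^2|k|^2/4}\big)^2\,dk\\&\le\frac1{2\pi}\int\frac{|\hat\mu(k)|^2}{|k|^2}\big(1-e^{-\delta^2|k|^2/2}\big)\,dk=I_\delta(\mu).\end{aligned}$$
By (2), it therefore suffices to treat the elements of $\mathcal K$ with $\varepsilon\ge\delta$, for each fixed $\delta$. These lie in the closed convex hull of $\{X_\varepsilon(x):\delta\le\varepsilon\le1,\ x\in S\}$. That set is compact in $L^2$ because $(\varepsilon,x)\mapsto X_\varepsilon(x)$ is $L^2$-continuous. Its closed convex hull is then compact as well. ∎

## 3. Tightness in the whole plane

This section transfers Theorem A to $\rho_\varepsilon$. A change of variables and the scale invariance of $h$ give, for $A=\mathbb C$ or $A=S_1$,
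$$e^{-\xi h_r(0)}\rho_\varepsilon(r\cdot,r\cdot;rA)\overset d=\frac{r\,\mathfrak a_{\varepsilon/r}}{\mathfrak a_\varepsilon}\,\rho_{\varepsilon/r}(\cdot,\cdot;A).\tag{3}$$

Call a metric $\sigma$ on $\mathbb C$ *proper* if it is continuous as a function on $\mathbb C\times\mathbb C$ and $\sigma(0,x)\to\infty$ as $|x|\to\infty$. The closed balls of such a metric are Euclidean compact. So it is complete and induces the Euclidean topology.

**Lemma 3.** *There is $C\ge1$ such that*
$$C^{-1}\delta^C\le\mathfrak a_{\delta\varepsilon}/\mathfrak a_\varepsilon\le C\delta^{-C}\qquad(0<\delta,\varepsilon<1).\tag{4}$$
*For each $r\ge1$,*
$$\text{the families }H(\rho_\varepsilon(\cdot,\cdot;S_r),S_r)\text{ and }H(\rho_\varepsilon,S_r)\text{ are tight.}\tag{5}$$
*As $R\to\infty$,*
$$\rho_\varepsilon(0,\partial S_R)\to\infty\quad\text{in probability, uniformly in }\varepsilon.\tag{6}$$
*The closure $\mathcal L$ of the set of laws of the $\rho_\varepsilon$ is compact, and every law in $\mathcal L$ is carried by proper metrics.*

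*Proof.* **The unit square.** By (1),
$$\operatorname{Var}(X_\varepsilon(x)-X_\varepsilon(y))=2\pi\int_{\varepsilon^2}^\infty(p_t(0)-p_t(x-y))\,dt.$$
The same formula holds for $\phi_\varepsilon$ with upper limit $1$. Let $X_1'$ be a copy of $X_1$ independent of $\phi_\varepsilon$. Then the increments of $X_\varepsilon$ and of $\phi_\varepsilon+X_1'$ have the same law. We can thus couple the fields so that
$$X_\varepsilon=\phi_\varepsilon+X_1'+c_\varepsilon$$
for a random constant $c_\varepsilon$.

Average this identity over $[0,1]^2$. The average of $X_\varepsilon$ is bounded in $L^2$ by Lemma 2, and the average of $\phi_\varepsilon$ has variance at most $I_1(\mathrm{Leb})<\infty$. So $c_\varepsilon$ is bounded in $L^2$, and $\sup_{[0,1]^2}|X_\varepsilon-\phi_\varepsilon|$ is tight.

Hence Theorem A holds with $X_\varepsilon$ in place of $\phi_\varepsilon$. The left–right distance then lies between $H^{-1}\lambda_\varepsilon$ and $H\lambda_\varepsilon$ with $H$ tight, so $\mathfrak a_\varepsilon/\lambda_\varepsilon$ is bounded away from $0$ and $\infty$. After a translation, we obtain tightness of the first family in (5) for $r=1$.

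**Proof of (4).** For $r\in[1/2,1]$ and $\varepsilon<r$, (3) gives
$$e^{-\xi h_r(0)}\rho_\varepsilon(0,\partial S_r)\overset d=\frac{r\,\mathfrak a_{\varepsilon/r}}{\mathfrak a_\varepsilon}\,\rho_{\varepsilon/r}(0,\partial S_1).$$
Both distances can be computed using paths in $S_1$. Their logarithms are therefore tight, uniformly in $r$ and $\varepsilon$, and so is $h_r(0)$. Thus $\mathfrak a_{\varepsilon/r}/\mathfrak a_\varepsilon$ is uniformly bounded away from $0$ and $\infty$. Iterating gives (4).

**Proof of (5).** For the first family, combine the case $r=1$ with (3) and (4). For the second, note that for $x,y\in S_r$,
$$\min\{\rho_\varepsilon(x,y;S_{2r}),\ \rho_\varepsilon(x,\partial S_{2r};S_{2r})\}\le\rho_\varepsilon(x,y)\le\rho_\varepsilon(x,y;S_{2r}).$$

**Proof of (6).** For $R\ge2$, (3) gives
$$\frac{\rho_\varepsilon(0,\partial S_R)}{\rho_\varepsilon(0,1)}\overset d=\frac{\rho_{\varepsilon/R}(0,\partial S_1)}{\rho_{\varepsilon/R}(0,1/R)}\ge\frac{2^{-\alpha}R^\beta}{H(\rho_{\varepsilon/R},S_1)^2}.$$
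By (5), both $H(\rho_{\varepsilon/R},S_1)$ and $1/\rho_\varepsilon(0,1)$ are tight. This proves (6).

**The closure.** Compactness of $\mathcal L$ follows from (5) and the theorems of Arzelà–Ascoli and Prokhorov. The conditions "$H(\sigma,S_r)\le T$" and "$\sigma(0,x)\ge T$ for all $x\notin S_R$" are closed. By (5), (6) and the portmanteau theorem, every law in $\mathcal L$ is carried by proper metrics. ∎

## 4. Compactness in probability

**Proposition 4.** *Every sequence in $(0,1)$ has a subsequence $(\varepsilon_n)$ along which $\rho_{\varepsilon_n}$ converges almost surely to a proper metric $\rho$.*

*Proof.* Fix $u\ne v$. We first show that the variables $Y_\varepsilon=\arctan\log\rho_\varepsilon(u,v)$ form a totally bounded subset of $L^2(\mathbb P)$.

**Step 1: a Lipschitz substitute.** Let $\theta\in(0,1)$. By (5) and (6), we can choose a square $S=S_R$ containing $u$ and $v$, and then a constant $K$, such that for every $\varepsilon$,
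$$\mathbb P\big[\rho_\varepsilon(u,v)=\rho_\varepsilon(u,v;S)\ \text{ and }\ X_\varepsilon|_S\in G\big]\ge1-\theta.$$
Here we use the notation of Section 2. Indeed, the first condition holds if $\rho_\varepsilon(u,v)<\rho_\varepsilon(u,\partial S)$, and the second holds if $H(\rho_\varepsilon(\cdot,\cdot;S),S)^2\le K|u-v|^\alpha$.

For $g'\in C(S)$, define
$$F(g')=\sup_{g\in G}\big(\log\ell(g)-\xi\|g'-g\|_{\mathcal M}\big).$$
By Lemma 1, $F$ is finite and equals $\log\ell$ on $G$. It is $\xi$-Lipschitz for $\|\cdot\|_{\mathcal M}$, being a supremum of such functions. Hence
$$\Phi_\varepsilon=\arctan(F-\log\mathfrak a_\varepsilon)$$
is also $\xi$-Lipschitz for $\|\cdot\|_{\mathcal M}$, and in particular continuous on $C(S)$. It is bounded by $\pi/2$, and
$$\|Y_\varepsilon-\Phi_\varepsilon(X_\varepsilon)\|_2\le\pi\sqrt\theta.\tag{7}$$

**Step 2: reduction to finitely many coordinates.** Let $Z_1,Z_2,\dots$ be an orthonormal basis of the closed subspace of $L^2(\mathbb P)$ spanned by the variables $(h,\varphi)$. The $Z_i$ are independent standard Gaussians. For $m\ge0$, put
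$$\eta_m=\sup_{Y\in\mathcal K}\operatorname{dist}_{L^2}\big(Y,\operatorname{span}(Z_1,\dots,Z_m)\big).$$
By Lemma 2, $\eta_0<\infty$ and $\eta_m\to0$. By Arzelà–Ascoli and dominated convergence, the set
$$\mathcal C_m=\{\Psi(Z_1,\dots,Z_m):\ |\Psi|\le\pi/2,\ \Psi\text{ is }\xi\eta_0\text{-Lipschitz on }\mathbb R^m\}$$
is compact in $L^2(\mathbb P)$. Neither $\eta_m$ nor $\mathcal C_m$ depends on $\varepsilon$.

Fix $\varepsilon$ and put $e_i(x)=\mathbb E[Z_iX_\varepsilon(x)]$. Since $X_\varepsilon$ is a continuous Gaussian process, the series $\sum_iZ_ie_i$ a.s. converges to $X_\varepsilon$ uniformly on $S$ (the Itô–Nisio theorem). For $N>m$ and real numbers $a_i$, Cauchy–Schwarz gives
$$\Big\|\sum_{i=m+1}^Na_ie_i\Big\|_{\mathcal M}=\sup_{\mu\in\mathcal M}\Big|\mathbb E\Big[\sum_{i=m+1}^Na_iZ_i\int X_\varepsilon\,d\mu\Big]\Big|\le\eta_m\Big(\sum_{i=m+1}^Na_i^2\Big)^{1/2}.$$
So the function $\Psi_N(z)=\Phi_\varepsilon(\sum_{i\le N}z_ie_i)$ is $\xi\eta_0$-Lipschitz on $\mathbb R^N$, and it is $\xi\eta_m$-Lipschitz in $(z_{m+1},\dots,z_N)$.

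By the first property, the conditional expectation of $\Psi_N(Z_1,\dots,Z_N)$ given $Z_1,\dots,Z_m$ belongs to $\mathcal C_m$. The Gaussian Poincaré inequality implies that a $c$-Lipschitz function of a standard Gaussian vector has variance at most $c^2$. So by the second property, the conditional variance is at most $\xi^2\eta_m^2$. Therefore
$$\operatorname{dist}_{L^2}\big(\Psi_N(Z_1,\dots,Z_N),\mathcal C_m\big)\le\xi\eta_m.$$
Let $N\to\infty$, using bounded convergence, and apply (7):
$$\sup_\varepsilon\ \operatorname{dist}_{L^2}(Y_\varepsilon,\mathcal C_m)\le\pi\sqrt\theta+\xi\eta_m.$$
Choosing first $\theta$ small and then $m$ large shows that $\{Y_\varepsilon\}$ is totally bounded.

**Step 3: all pairs of points.** Since $\log\rho_\varepsilon(u,v)$ is tight, it follows that every sequence has a subsequence along which $\rho_\varepsilon(u,v)$ converges in probability. By a diagonal argument, we may arrange this for all $u,v\in\mathbb Q^2$ at once.

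If $E\subset\mathbb Q^2\cap S_r$ is finite and $\delta$-dense in $S_r$, then
$$\sup_{S_r\times S_r}|\rho_\varepsilon-\rho_{\varepsilon'}|\le\max_{E\times E}|\rho_\varepsilon-\rho_{\varepsilon'}|+2\delta^\beta\big(H(\rho_\varepsilon,S_r)+H(\rho_{\varepsilon'},S_r)\big).$$
By (5), the subsequence is Cauchy in probability in the complete space $C(\mathbb C\times\mathbb C)$. A further subsequence converges almost surely. The limit is a proper metric by Lemma 3. ∎

## 5. Limits of length metrics

This section is deterministic. Let $\sigma$ be a continuous length metric, let $f$ be continuous, and put $\sigma'=e^{\xi f}\cdot\sigma$. Suppose that $0<a\le e^{\xi f}\le b$ on a bounded open set $V$, and let $x\in V$. A path from $x$ has $\sigma$-length at least $\sigma(x,\partial V)$ by the time it leaves $V$. Hence
$$\sigma(x,y)<\sigma(x,\partial V)\ \Longrightarrow\ \sigma(x,y;V)=\sigma(x,y)\ \text{ and }\ a\,\sigma(x,y)\le\sigma'(x,y)\le b\,\sigma(x,y),\tag{8}$$
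while $\sigma'(x,y)\ge a\,\sigma(x,\partial V)$ for all other $y$.

It follows that $\sigma'$ is a continuous metric. It is a length metric by its definition, and it satisfies
$$\frac{\sigma'(x,y)}{\sigma(x,y)}\to e^{\xi f(z)}\qquad\text{as }x,y\to z,\ x\ne y,\quad\text{for every }z\in\mathbb C.\tag{9}$$
By compactness, (9) at the points of a path determines the $\sigma'$-length of that path. So $\sigma'$ is the only continuous length metric satisfying (9). In particular,
$$e^{\xi f_1}\cdot(e^{\xi f_2}\cdot\sigma)=e^{\xi(f_1+f_2)}\cdot\sigma,\qquad e^{\xi f}\cdot L_g=L_{g+f}.\tag{10}$$

Write $V\Subset U$ if $V$ is open and $\overline V$ is a compact subset of $U$.

**Lemma 5.** *Let continuous length metrics $\sigma_n$ converge to a proper metric $\sigma$. Let continuous functions $f_n$ converge locally uniformly to $f$. Put $\sigma_n'=e^{\xi f_n}\cdot\sigma_n$ and $\sigma'=e^{\xi f}\cdot\sigma$.*

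*(a) The metric $\sigma$ is a length metric.*

*(b) If $\sup_n\|f_n\|_\infty<\infty$, then $\sigma_n'\to\sigma'$.*

*(c) Without any boundedness assumption, for every open $U$ and all $x,y\in U$,*
$$\sigma'(x,y;U)=\inf_{V\Subset U}\ \limsup_{n\to\infty}\sigma_n'(x,y;V).$$

*Proof.* (a) Given $x$ and $y$, choose $z_n$ within $\sigma_n$-distance $\frac12\sigma_n(x,y)+\frac1n$ of both. Choose $S_R\ni x$ with $\sigma(x,\partial S_R)>\sigma(x,y)$. Since $\sigma_n$ is a length metric, $z_n\in S_R$ for large $n$. Any limit point of $(z_n)$ is a $\sigma$-midpoint of $x$ and $y$. A complete metric space with midpoints is a length space [BBI, Section 2.4].

(b) We have $C^{-1}\sigma_n\le\sigma_n'\le C\sigma_n$ for some constant $C$. So $(\sigma_n')$ is relatively compact by Arzelà–Ascoli. Each limit point is a proper metric, and hence a length metric by (a). Apply (8) to $\sigma_n$ and $\sigma_n'$, with $V$ a small disc about $z$, and pass to the limit. This shows that each limit point satisfies (9), so it equals $\sigma'$.

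(c) Let $x,y\in V\Subset V_1\Subset U$. We claim that
$$\sigma'(x,y;V_1)\le\limsup_n\sigma_n'(x,y;V)\le\sigma'(x,y;V).\tag{11}$$
This suffices, because the left side is at least $\sigma'(x,y;U)$ and every path in $U$ lies in some $V\Subset U$.

The quantities in (11) are unchanged if we multiply $f_n$ and $f$ by a compactly supported continuous function equal to $1$ on $V_1$. By (b), we may therefore assume that $\sigma_n'\to\sigma'$.

For the upper bound, let $P$ be a path from $x$ to $y$ in $V$. Choose successive points $x=x_0,\dots,x_k=y$ on $P$ with $\sigma'(x_{i-1},x_i)<\sigma'(x_{i-1},\partial V)$. For large $n$ the same inequalities hold for $\sigma_n'$. By (8),
$$\sigma_n'(x,y;V)\le\sum_i\sigma_n'(x_{i-1},x_i)\longrightarrow\sum_i\sigma'(x_{i-1},x_i)\le\operatorname{len}(P;\sigma').$$

For the lower bound, suppose that the limit superior is $l<\infty$. Fix $k$ with $l/k<\sigma'(\overline V,\partial V_1)$. Take paths from $x$ to $y$ in $V$ of $\sigma_n'$-length at most $l+o(1)$, and cut each into $k$ pieces of equal length. Along a subsequence, the endpoints of the pieces converge to points $x=x_0,\dots,x_k=y$ of $\overline V$ with $\sigma'(x_{i-1},x_i)\le l/k$. By (8), $\sigma'(x_{i-1},x_i;V_1)\le l/k$. Sum over $i$. ∎

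## 6. Proof of the theorem

Given a sequence tending to zero, take $(\varepsilon_n)$ and $\rho$ from Proposition 4. We work on the almost sure event that $h$ is tempered and $\rho_{\varepsilon_n}$ converges to the proper metric $\rho$. This event depends only on $h$. The identities below hold on it for all continuous $f$ simultaneously, so the way $f$ is coupled with $h$ plays no role.

**Definition of $D$.** Fix a smooth compactly supported $\psi:\mathbb C\to[0,1]$ that equals $1$ near $0$, and put
$$q_n(x)=\psi(x/\sqrt{\varepsilon_n})\,p_{\varepsilon_n^2/2}(x).$$
For any distribution $g$, any open $U$ and any $x,y\in U$, define
$$\Delta_g(x,y;U)=\inf_{V\Subset U}\ \limsup_{n\to\infty}\ \mathfrak a_{\varepsilon_n}^{-1}L_{g*q_n}(x,y;V).\tag{12}$$
The infimum can be taken along a countable exhaustion of $U$, and the supports of the $q_n$ shrink to $\{0\}$. Hence $\Delta_g(x,y;U)$ is a measurable function of $g|_U$.

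If some continuous metric agrees with $\Delta_g(\cdot,\cdot;\mathbb C)$ on $\mathbb Q^2\times\mathbb Q^2$, let $D_g$ be that metric. Otherwise let $D_g$ be the Euclidean metric. The map $g\mapsto D_g$ is measurable. Indeed, the continuous metrics form a Borel subset of $C(\mathbb C\times\mathbb C)$, on which restriction to rational points is continuous and injective. By the Lusin–Souslin theorem, this restriction map has Borel image and Borel inverse.

**Identification of $D_{h+f}$.** The function $p_{\varepsilon_n^2/2}-q_n$ is supported in $\{|x|\ge c\sqrt{\varepsilon_n}\}$ for some $c>0$. On this set, each of its derivatives is bounded by a polynomial in $|x|$ and $1/\varepsilon_n$ times
$$e^{-|x|^2/\varepsilon_n^2}\le e^{-c^2/(2\varepsilon_n)}e^{-|x|^2/2}.$$
So it tends to zero in the Schwartz space. Since $h$ is tempered, $h*q_n-X_{\varepsilon_n}\to0$ locally uniformly. Also $f*q_n\to f$ locally uniformly for every continuous $f$. Therefore
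$$(h+f)*q_n=X_{\varepsilon_n}+f_n,\qquad\text{where }f_n\to f\text{ locally uniformly}.$$
By (10) and Lemma 5(c), $\Delta_{h+f}(\cdot,\cdot;U)=(e^{\xi f}\cdot\rho)(\cdot,\cdot;U)$ for every open $U$. Since $e^{\xi f}\cdot\rho$ is a continuous length metric, we obtain
$$D_{h+f}=e^{\xi f}\cdot\rho,\qquad D_{h+f}(\cdot,\cdot;U)=\Delta_{h+f}(\cdot,\cdot;U).\tag{13}$$

**Convergence.** If $f$ is bounded, the functions $f*p_{\varepsilon_n^2/2}$ are uniformly bounded and converge locally uniformly to $f$. By (10) and Lemma 5(b),
$$\mathfrak a_{\varepsilon_n}^{-1}D^{\varepsilon_n}_{h+f}\to e^{\xi f}\cdot\rho=D_{h+f}.$$

**Axioms I, II and III.** Axioms I and III follow from the first identity in (13) and from (10). Axiom II follows from the second identity in (13).

**Axiom IV.** By (12), $\Delta_{g(\cdot+z)}(x,y;\mathbb C)=\Delta_g(x+z,y+z;\mathbb C)$ for every distribution $g$. For $g=h+f$, the right side is the continuous metric $D_g(x+z,y+z)$, by (13). It therefore equals $D_{g(\cdot+z)}(x,y)$.

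**Axiom V.** By Axiom III, the metrics in Axiom V do not depend on the additive constant of the field, so it suffices to consider $h$. Put
$$\mathfrak c_r=\limsup_{n\to\infty}\frac{r\,\mathfrak a_{\varepsilon_n/r}}{\mathfrak a_{\varepsilon_n}}.$$
By (4), $0<\mathfrak c_r<\infty$. Again by (4), for large $n$ the ratio of the $n$th terms defining $\mathfrak c_{\delta r}$ and $\mathfrak c_r$ lies in $[C^{-1}\delta^{1+C},\,C\delta^{1-C}]$. This gives the required bounds on $\mathfrak c_{\delta r}/\mathfrak c_r$ with $\Lambda=C+1$.

Now fix $r$. In (3), take $A=\mathbb C$ and $\varepsilon=\varepsilon_n$, and let $n\to\infty$ along a subsequence that realizes the limit superior. Since $\rho_{\varepsilon_n}\to D_h$ almost surely, the metric
$$\mathfrak c_r^{-1}e^{-\xi h_r(0)}D_h(r\cdot,r\cdot)$$
is a limit in law of the metrics $\rho_{\varepsilon_n/r}$. So for every $r>0$ its law belongs to the compact set $\mathcal L$ of Lemma 3. Every law in $\mathcal L$ is carried by continuous metrics. This proves Axiom V and completes the proof of the theorem. ∎
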